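\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,xcolor}
\usepackage[T1]{fontenc}

\definecolor{darkblue}{rgb}{0,0,0.7}
\newcommand{\defn}[1]{\emph{\color{darkblue}#1}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\NN}{\mathsf{NN}}
\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\UD}{\mathsf{UD}}
\newcommand{\UU}{\mathsf{UU}}
\newcommand{\DU}{\mathsf{DU}}
\newcommand{\DD}{\mathsf{DD}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title[Noncrossing and nonnesting partitions in Bruhat order]{Noncrossing and nonnesting partitions in the Bruhat order of a Weyl group}
\author{Claude}
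\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gobet and Williams showed that Bruhat order on the noncrossing partitions of the linear Coxeter element of $\Sym_n$ is the lattice of order ideals of the root poset. We determine how far this extends. For every standard Coxeter element in types $A$, $B$, $C$ and $G_2$, we realize the lattice of ideals both as a subposet and as a quotient of Bruhat order, with one noncrossing partition in each class. We find all such subposets of $\Sym_n$, of which there are $2^{\Theta(n^2)}$, and we show that the remaining Weyl groups have none. An order-preserving bijection from noncrossing partitions to ideals exists exactly in types $A$, $B$, $C$, $G_2$ and $D_4$. Among finite irreducible Coxeter groups, Bruhat order on noncrossing partitions is a lattice only in linear type $A$ and in $I_2(5)$.
\end{abstract}

\maketitle
\tableofcontents

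\section{Introduction}

Fix a Weyl group $W$ with simple reflections $S$ and positive roots $\Phi^+$, and a \defn{standard Coxeter element} $c$, that is, a product of the elements of $S$ in some order. We call $c$ \defn{linear} if the Coxeter diagram is a path and $c$ lists its vertices from one end to the other. Write $\NC(W,c)$ for the \defn{noncrossing partitions}, the elements below $c$ in absolute order, and $\NN(W)$ for the \defn{nonnesting partitions}, the order ideals of the root poset. Subsets of $W$ always carry the Bruhat order, and $\NN(W)$ is ordered by inclusion. A \defn{copy} of $\NN(W)$ is a subset of $W$ that is isomorphic to $\NN(W)$ as a poset.

Gobet and Williams \cite[Theorem 1.1]{GW} proved that $\NC(\Sym_n,c)$ is a copy of $\NN(\Sym_n)$ when $c$ is linear. Our main theorem says what becomes of this statement for every $W$ and every $c$.

\begin{theorem}\label{thm:main}
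Let $c$ be a standard Coxeter element of an irreducible Weyl group $W$.
\begin{enumerate}
\item In types $A_n$, $B_n$, $C_n$ and $G_2$, there is an order-preserving surjection $\Psi_c:W\to\NN(W)$ whose fibers are Bruhat intervals. Each fiber contains exactly one element of $\NC(W,c)$, and the tops of the fibers form a copy of $\NN(W)$. For linear $c$ in type $A_n$, this copy is $\NC(W,c)$.
\item In all other types, $W$ contains no copy of $\NN(W)$.
\item There is an order-preserving bijection $\NC(W,c)\to\NN(W)$ if and only if $W$ has type $A_n$, $B_n$, $C_n$, $G_2$ or $D_4$.
\end{enumerate}
\end{theorem}

In the symmetric group we can list all of the copies. Write $[a,b]:=\alpha_a+\cdots+\alpha_b$ for the positive roots of $\Sym_n$. A labeling $p:\Phi^+\to\mathbb{Z}$ is \defn{admissible} if $p[a,a]=a$ for all $a$ and, for all $a<b$,
\[p[a,b]-p[a,b-1]\in\{0,1\},\qquad p[a+1,b]-p[a,b]\in\{0,1\}.\]

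\begin{theorem}\label{thm:typeA}
Each admissible labeling $p$ determines an order-preserving surjection $\Psi_p:\Sym_n\to\NN(\Sym_n)$ whose fibers are Bruhat intervals. Their bottoms are the $321$-avoiding permutations, and their tops form a copy $X_p$ of $\NN(\Sym_n)$. The map $p\mapsto X_p$ is a bijection from the admissible labelings to the set of all copies of $\NN(\Sym_n)$.
\end{theorem}

There are $2^{\Theta(n^2)}$ admissible labelings, and the theorem of Gobet and Williams is the case $p[a,b]=\lfloor (a+b)/2\rfloor$. They also remark, with examples in types $A_3$ and $B_2$, that the lattice property is special to linear type $A$. We prove this for all finite Coxeter groups, with one noncrystallographic exception.

\begin{theorem}\label{thm:lattice}
Let $c$ be a standard Coxeter element of a finite irreducible Coxeter group $W$. Then $\NC(W,c)$ is a lattice under Bruhat order if and only if either $W$ has type $A_n$ and $c$ is linear, or $W$ has type $I_2(5)$.
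\end{theorem}

Up to symmetry, the existence part of Theorem~\ref{thm:typeA} was known for two labelings. For the labeling of Gobet and Williams, the fibers are, up to convention, the excedance classes of Bergeron and Gagnon \cite{BG}. They showed that these classes are intervals, that the quotient order is $\NN(\Sym_n)$, and that any set of representatives gives a basis of a Temperley--Lieb algebra; we extend all three results to every admissible labeling. For $p[a,b]=a$, the copy consists of the $312$-avoiding permutations and is due to Barcucci, Bernini, Ferrari and Poneti \cite{BBFP}, while the fibers appear in work of Mazorchuk and Steinberg \cite{MS}. In type $A$, the restriction of $\Psi_c$ to $\NC(\Sym_n,c)$ is the bijection by which a distributive lattice structure is put on $\NC(\Sym_n,c)$ in \cite{GW}. Theorem~\ref{thm:main} thus identifies that structure, which Gobet \cite{Gob} applied to Temperley--Lieb algebras, as a quotient of Bruhat order.

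Stump \cite{Stu} gave bijections taking area to length in types $A$ and $B$, and Armstrong \cite{ArmSort} and M\"uhle \cite{Muh} studied distributivity for sortable elements. Other links between Bruhat order and $\NC(W,c)$ in general type are developed in \cite{BJV,BGST}. Our type $A$ construction draws on two known ideas. One is to impose rank conditions along a chain, as for vexillary permutations \cite{Ful,AF}. The other is to encode a permutation by a path together with a pairing of its steps \cite{FZ,JK}.

In Section~\ref{sec:prelim}, we collect standard facts and show that copies and order-preserving bijections restrict to parabolic subgroups. We construct $\Psi_p$ in Section~\ref{sec:labelings} and finish the proof of Theorem~\ref{thm:typeA} in Section~\ref{sec:bruhat}. In Section~\ref{sec:coxeter}, we attach a labeling to each Coxeter element and deduce Theorem~\ref{thm:main}(1). The remaining statements are proved in Section~\ref{sec:other}, by explicit calculations in rank at most five. In types $B_n$ and $C_n$ we construct copies, but we do not classify them.

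\section{Noncrossing and Nonnesting Partitions}\label{sec:prelim}

In this section, we fix notation and prove two restriction lemmas.

\subsection{Bruhat Order}
Let $\ell$ be the length function and $w_\circ$ the longest element of $W$. For $J\subseteq S$, let $W_J$ be the standard parabolic subgroup, $w_J$ its longest element and $\Phi_J^+$ its positive roots. If $J$ is connected, $\theta_J$ is the highest root of $\Phi_J^+$.

Recall from \cite[Chapter 2]{BB} that $u\le w$ if and only if a given reduced word for $w$ has a subword that is a reduced word for $u$. Inversion preserves this order, and multiplication by $w_\circ$ reverses it. For $x\in W$, the set $\{u\in W_J: u\le x\}$ has a greatest element \cite{BFL}. By the subword property, this set is unchanged when $x$ is multiplied on either side by some $s\in S\setminus J$.

For $w\in\Sym_n$ and $0\le P,Q\le n$, let
\[r_w(P,Q):=|\{i\le P: w(i)\le Q\}|.\]
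Raising one argument by $1$ raises $r_w$ by $0$ or $1$. We have $u\le w$ if and only if $r_u\ge r_w$ everywhere \cite[Theorem 2.1.5]{BB}. We write $k_+:=\max(k,0)$.

\subsection{Noncrossing Partitions}
The set $\NC(W,c)$ consists of the products of subwords of factorizations of $c$ into $|S|$ reflections. We use the following facts \cite{ArmMem,Bes,BW} without further comment.
\begin{itemize}
\item $\NC(W,c)$ contains all reflections. It is stable under $x\mapsto x^{-1}c$ and $x\mapsto cx^{-1}$, hence under conjugation by $c$.
\item $\NC(W,c^{-1})=\NC(W,c)^{-1}$ and $\NC(W,wcw^{-1})=w\NC(W,c)w^{-1}$.
\item $\NC(W,c)\cap W_J=\NC(W_J,c_J)$, where $c_J$ is the subword of $c$ on the letters of $J$.
\item For a Weyl group, $\NC(W,c)$ and $\NN(W)$ have the same size $\Cat(W)$. This size is $m+2$ for $I_2(m)$, $50$ for $D_4$, and $182$ for $D_5$.
\end{itemize}
If $s$ is a leaf of the Coxeter diagram, then $scs$ is the standard Coxeter element in which the order of $s$ and its neighbor has been reversed.

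\begin{remark}\label{rem:moves}
Let $u\in W_J$ be an involution. By the facts above, the number of $x\in\NC(W,c)$ with $x\ge u$ does not change when $c$ is inverted, or when $c$ is conjugated by a leaf $s\notin J$.
\end{remark}

\subsection{Parabolic Subgroups}
We regard $\NN(W_J)$ as the set of ideals of $\Phi^+$ contained in $\Phi_J^+$. For $\beta\in\Phi^+$, let
\[M_\beta:=\{\gamma\in\Phi^+:\gamma\not\ge\beta\}\]
be the largest ideal not containing $\beta$. An \defn{embedding} is an isomorphism $f$ from $\NN(W)$ onto a subset of $W$. It is \defn{normalized} if $f(\{\alpha_s\})=s$ for all $s\in S$.

\begin{lemma}\label{lem:embed}
Every embedding $f$ satisfies $\ell(f(I))=|I|$, and becomes normalized after composing with an automorphism of $(W,S)$. If $f$ is normalized, then $f(\NN(W_J))\subseteq W_J$ and $f(\Phi_J^+)=w_J$ for all $J\subseteq S$.
\end{lemma}

\begin{proof}
Every ideal lies on a chain of length $|\Phi^+|=\ell(w_\circ)$, which gives the first claim. So $f(\{\alpha_s\})=\sigma(s)$ for a permutation $\sigma$ of $S$. Since $\sigma(s)\le f(I)$ if and only if $\alpha_s\in I$, the map $f$ sends $\NN(W_J)$ into $W_{\sigma(J)}$. Hence $\ell(w_J)=\ell(f(\Phi_J^+))\le\ell(w_{\sigma(J)})$. Summing over all $J$ shows that equality always holds, so that $f(\Phi_J^+)=w_{\sigma(J)}$. For $|J|=2$, the equality says that $\sigma$ preserves the Coxeter matrix.
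\end{proof}

\begin{lemma}\label{lem:bij}
Let $\varphi:\NC(W,c)\to\NN(W)$ be an order-preserving bijection. After composing $\varphi$ with an automorphism of $(W,S)$ and changing $c$ accordingly, the following hold.
\begin{enumerate}
\item For every $J$, the map $\varphi$ restricts to a bijection $\NC(W_J,c_J)\to\NN(W_J)$.
\item For connected $J$, the element $u_J:=\varphi^{-1}(\Phi_J^+)$ is maximal in $\NC(W_J,c_J)$, and for all $K\supseteq J$,
\[|\{x\in\NC(W_K,c_K):x\ge u_J\}|\le|\{I\in\NN(W_K):\theta_J\in I\}|.\]
\end{enumerate}
\end{lemma}

\begin{proof}
The preimage of a lower set is a lower set. Therefore $\varphi^{-1}(\{\alpha_s\})=\tau(s)$ for a permutation $\tau$ of $S$. If $x\notin W_{\tau(J)}$, then $x\ge\tau(s)$ for some $s\notin J$, and so $\alpha_s\in\varphi(x)$. Thus $\varphi^{-1}(\NN(W_J))\subseteq W_{\tau(J)}$ and $\Cat(W_J)\le\Cat(W_{\tau(J)})$. Summing over $J$ again gives equality, and the case $|J|=2$ shows that $\tau$ preserves the Coxeter matrix. Now $\varphi\circ\tau$ satisfies (1), and (2) follows because it is injective and order-preserving.
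\end{proof}

\section{Labelings}\label{sec:labelings}

In this section, $W=\Sym_n$ with $n\ge2$, and $p$ is an admissible labeling. We define $\Psi_p$ and describe its fibers.

\subsection{The Map $\Psi_p$}
Set $q[a,b]:=a+b-p[a,b]$ and $\pi(a,b):=(p[a,b],q[a,b])$. Admissibility means that $\pi(a,a)=(a,a)$, and that raising $a$ or $b$ by $1$ adds $(1,0)$ or $(0,1)$ to $\pi(a,b)$. In particular, both coordinates of $\pi(a,b)$ lie between $a$ and $b$.

\begin{definition}
For $w\in\Sym_n$, let $\Psi_p(w):=\{[a,b]\in\Phi^+: r_w(\pi(a,b))<a\}$.
\end{definition}

For $a<b$ we have $r_w(\pi(a,b-1))\le r_w(\pi(a,b))$ and $r_w(\pi(a+1,b))\le r_w(\pi(a,b))+1$, so $\Psi_p(w)$ is an order ideal. The map $\Psi_p$ is order-preserving by the rank criterion.

We fix an extension of $p$ to all pairs $0\le a\le b\le n$ that still obeys the conditions of admissibility. For instance, take $p[0,0]=0$, $p[n,n]=n$, $p[0,b]=p[1,b]-1$ for $0<b<n$, and then $p[a,n]=p[a,n-1]+1$ for $a<n$. The map $\Psi_p$ does not depend on this choice.

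\subsection{Dyck Paths}
Let $I\in\NN(\Sym_n)$. For $1\le a\le n$, let $h_a$ be the least $b$ such that $[a,b]$ is a root outside $I$, and let $h_a=n$ if there is none. The \defn{Dyck path} of $I$ runs from $(0,0)$ to $(n,n)$ with \defn{up steps} $(0,1)$ and \defn{down steps} $(1,0)$, and its $a$th down step ends at $(a,h_a)$. Call its vertices $(a_t,b_t)$ for $0\le t\le 2n$.

A \defn{peak} is a vertex entered by an up step and left by a down step, and a \defn{valley} is the reverse. The valleys $(a,b)$ correspond to the minimal roots $[a,b]$ outside $I$. The peaks $(a,b)$ with $b\ge a+2$ correspond to the maximal roots $[a+1,b-1]$ of $I$. Define
\[z_t=(P_t,Q_t):=\begin{cases}\pi(a_t+1,b_t-1)&\text{at a peak with }b_t\ge a_t+2,\\ \pi(a_t,b_t)&\text{at any other vertex.}\end{cases}\]
Then $z_0,\ldots,z_{2n}$ is a lattice path from $(0,0)$ to $(n,n)$ with unit steps, and $P_t,Q_t\ge a_t$.

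\begin{lemma}\label{lem:path}
We have $\Psi_p(w)\subseteq I$ if and only if $r_w(z_t)\ge a_t$ for all $t$. We have $\Psi_p(w)\supseteq I$ if and only if $r_w(z_t)\le a_t$ for all $t$.
\end{lemma}

\begin{proof}
The difference $r_w(z_t)-a_t$ vanishes for $t=0$ and $t=2n$. It weakly increases along up steps and weakly decreases along down steps. So it is nonnegative everywhere if and only if it is nonnegative at the valleys, that is, if and only if $\Psi_p(w)$ contains no minimal root outside $I$.

Likewise, it is nonpositive everywhere if and only if it is nonpositive at the peaks. At a peak with $b_t=a_t+1$ this is automatic, since one coordinate of $z_t$ equals $a_t$. At the other peaks, it says that $\Psi_p(w)$ contains the maximal roots of $I$.
\end{proof}

\subsection{Stacks and Queues}\label{sec:stacks}
Call step $t$ \defn{position $k$} if it raises $P_{t-1}$ to $P_t=k$, and \defn{value $k$} if it raises $Q_{t-1}$ to $Q_t=k$. A permutation $w$ pairs position $k$ with value $w(k)$, and $r_w(z_t)$ counts the pairs contained in the first $t$ steps. By Lemma~\ref{lem:path},
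\begin{equation}\label{eq:pairs}
\Psi_p(w)=I\iff\text{each pair is an up step with a later down step.}
\end{equation}

Such pairings are built from left to right. We keep a list of waiting positions and a list of waiting values. An up step joins its own list, and a down step removes its partner from the other list. After $t$ steps the lists have sizes $P_t-a_t$ and $Q_t-a_t$. These numbers are nonnegative, so a partner is always available.

\begin{definition}
Let $x_p(I)$ be the permutation obtained by always removing the newest member of the list, and $y_p(I)$ the one obtained by always removing the oldest.
\end{definition}

\begin{proposition}\label{prop:fibers}
The fiber $\Psi_p^{-1}(I)$ is the interval $[y_p(I),x_p(I)]$. Moreover, $w\le x_p(I)$ if and only if $\Psi_p(w)\subseteq I$, and
\begin{equation}\label{eq:rank}
r_{x_p(I)}(P,Q)=\max_{0\le t\le 2n}\big(a_t-(P_t-P)_+-(Q_t-Q)_+\big).
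\end{equation}
\end{proposition}

\begin{proof}
Fix $1\le P,Q\le n$. Let position $P$ be step $t_0$ and value $Q$ be step $t_1$; by symmetry, assume $t_0<t_1$. For $w$ in the fiber, $P-r_w(P,Q)$ is the number of positions $\le P$ still waiting after step $t_1$. These positions are older than all the others. Removing the oldest first therefore makes $r_w(P,Q)$ as large as possible, so $y_p(I)$ is the least element of the fiber.

Just after step $t_0$, every waiting position is $\le P$. If we remove the newest first, the number of them that survive step $t_1$ is the minimum of the list size $P_t-a_t$ over $t_0\le t\le t_1$. For such $t$ we have $P_t\ge P$ and $Q_t\le Q$. So $r_{x_p(I)}(P,Q)$ equals one of the terms on the right of \eqref{eq:rank}.

On the other hand, if $\Psi_p(w)\subseteq I$, then $r_w(P,Q)$ is at least each of these terms, by Lemma~\ref{lem:path}. This proves \eqref{eq:rank} and shows that $w\le x_p(I)$. The remaining assertions hold because $\Psi_p$ is order-preserving.
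\end{proof}

The term in \eqref{eq:rank} weakly decreases along up steps and weakly increases along down steps, so only valleys and endpoints matter. For $\beta=[a,b]$, the path of $M_\beta$ has the single valley $(a,b)$, whence
\begin{equation}\label{eq:single}
r_{x_p(M_\beta)}(P,Q)=\max\big\{0,\ P+Q-n,\ a-(p(\beta)-P)_+-(q(\beta)-Q)_+\big\}.
\end{equation}

\section{Bruhat Order}\label{sec:bruhat}

In this section, we show that every copy of $\NN(\Sym_n)$ comes from a labeling, and we give an application to Temperley--Lieb algebras.

\subsection{Classification of the Copies}

\begin{proposition}\label{prop:all}
Every normalized embedding $f:\NN(\Sym_n)\to\Sym_n$ equals $x_p$ for some admissible labeling $p$.
\end{proposition}

\begin{proof}
We first define $p$. Let $\beta=[a,b]$, $J=\{s_a,\ldots,s_b\}$ and $w=f(M_\beta)$. By Lemma~\ref{lem:embed} we have $w_J\not\le w$, so $r_w(P,Q)>r_{w_J}(P,Q)$ for some $(P,Q)$. If $a\le P,Q\le b$, then $r_{w_J}(P,Q)=a-1+(P+Q-a-b)_+$. Elsewhere $r_{w_J}(P,Q)$ takes the largest possible value $\min(P,Q)$. Hence $a\le P,Q\le b$ and
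\[r_w(P,Q)\ge a+(P+Q-a-b)_+.\]
This inequality persists as we move $(P,Q)$ by unit steps, within the square $a\le P,Q\le b$, toward the line $P+Q=a+b$. So we may assume that $P+Q=a+b$ and $r_w(P,Q)\ge a$. Set $\pi(\beta)=(p(\beta),q(\beta)):=(P,Q)$.

The labeling $p'[i,j]:=\min(j,i+P-a)$ is admissible, and $p'(\beta)=P$. Then $\beta\notin\Psi_{p'}(w)$, so $w\le x_{p'}(M_\beta)$ by Proposition~\ref{prop:fibers}. That proposition also shows that $x_{p'}$ is an embedding, so both permutations have length $|M_\beta|$ and are equal. The rank function of $f(M_\beta)$ is therefore the right side of \eqref{eq:single}.

Next we show that $p$ is admissible. Clearly $p[a,a]=a$. Let $\beta'=[a',b']$ cover $\beta=[a,b]$. Since $M_\beta\subseteq M_{\beta'}$,
\[r_{f(M_\beta)}(\pi(\beta'))\ge r_{f(M_{\beta'})}(\pi(\beta'))\ge a'.\]
Both $0$ and $a'+b'-n$ are less than $a'$, so \eqref{eq:single} gives
\[(p(\beta)-p(\beta'))_++(q(\beta)-q(\beta'))_+\le a-a'.\]
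If $\beta'=[a,b+1]$, it follows that $\pi(\beta')-\pi(\beta)$ is $(1,0)$ or $(0,1)$. If $\beta'=[a-1,b]$, the same follows for $\pi(\beta)-\pi(\beta')$, whose coordinates sum to $1$.

Finally, let $I$ be any ideal. If $\beta\notin I$, then $f(I)\le f(M_\beta)$, and so $\beta\notin\Psi_p(f(I))$. Hence $f(I)\le x_p(I)$, and both have length $|I|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:typeA}]
By Proposition~\ref{prop:fibers}, the fibers are intervals and $x_p$ is an embedding; let $X_p$ be its image. In $y_p(I)$, the positions that are up steps carry an increasing subsequence, and so do the other positions. Thus $y_p(I)$ avoids $321$. Since there are $\Cat(\Sym_n)$ permutations avoiding $321$, they all occur.

The nontrivial diagram automorphism also acts on the root poset. So, by Lemma~\ref{lem:embed}, every copy is the image of a normalized embedding, and by Proposition~\ref{prop:all} it equals some $X_p$.

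It remains to recover $p$ from $X_p$. The embedding $x_p$ is normalized, because $s_a$ is the only simple reflection with $r(a,a)<a$. So $\theta_J\in I$ if and only if $w_J\le x_p(I)$, and the set $X_p$ determines the map $x_p$. By \eqref{eq:single}, $\pi(a,b)$ is the only point on the line $P+Q=a+b$ where the rank function of $x_p(M_{[a,b]})$ reaches $a$.
\end{proof}

\begin{remark}
For $n=2,3,4,5$ there are $1,2,6,28$ copies. In general their number lies between $2^{\lfloor(n-1)^2/4\rfloor}$ and $2^{\binom{n-1}{2}}$. Indeed, rounding each $(a+b)/2$ up or down at will gives an admissible labeling, while a nonsimple root has at most two possible labels once the lower roots are labeled.
\end{remark}

\subsection{Temperley--Lieb Algebras}
Let $\mathsf{TL}_n(2)$ be the quotient of $\mathbb{Q}[\Sym_n]$ by the two-sided ideal generated by $\sum_{\sigma\in\Sym_3}\operatorname{sgn}(\sigma)\sigma$. The $321$-avoiding permutations are a well-known basis of it. The following statement is due to Bergeron and Gagnon \cite{BG} in the case of excedance classes.

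\begin{corollary}
For any admissible $p$, any set of representatives of the fibers of $\Psi_p$ is a basis of $\mathsf{TL}_n(2)$.
\end{corollary}

\begin{proof}
Let $\Psi_p(w)=I$. We show by induction on $\ell(w)$ that $w\equiv y_p(I)$ modulo the span of the $y_p(I')$ with $I'\subsetneq I$. If $w\ne y_p(I)$, then $w$ has a $321$ pattern. Let $G$ be the symmetric group on its three positions. Then $\sum_{\sigma\in G}\operatorname{sgn}(\sigma)w\sigma=0$, and $w\sigma<w$ for $\sigma\ne e$.

Color the three positions according to whether they are up or down steps. The pairs of one color are nested, since their values decrease. By \eqref{eq:pairs}, $\Psi_p(w\sigma)=I$ if and only if $\sigma$ preserves the colors; otherwise $\Psi_p(w\sigma)\subsetneq I$. The color-preserving $\sigma$ form a subgroup containing a transposition, so their signs sum to $0$. The claim follows from the induction hypothesis.
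\end{proof}

\section{Changing the Coxeter Element}\label{sec:coxeter}

In this section, we prove Theorem~\ref{thm:main}(1), one type at a time.

\subsection{Type $A$}\label{sec:coxA}
Let $c$ be a standard Coxeter element of $\Sym_n$. For $1<k<n$, call $k$ \defn{upper} if $s_{k-1}$ precedes $s_k$ in $c$, and \defn{lower} otherwise. Draw $1,\ldots,n$ on a circle in order from left to right, with $1$ and $n$ at the two ends, the upper points on the upper arc and the lower points on the lower arc. Then $c$ is the clockwise cycle. The elements of $\NC(\Sym_n,c)$ are the set partitions whose blocks have disjoint convex hulls, each block being read as a clockwise cycle (see \cite{GW}).

\begin{definition}
Let $p_c[a,b]:=k$ if $a+b=2k$. If $a+b=2k-1$, let $p_c[a,b]:=k-1$ for upper $k$ and $p_c[a,b]:=k$ for lower $k$. Put $\Psi_c:=\Psi_{p_c}$.
\end{definition}

This labeling is admissible. We extend it by the same formula, treating $1$ and $n$ as upper.

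\begin{proposition}\label{prop:coxA}
The map $\Psi_c$ restricts to a bijection $\NC(\Sym_n,c)\to\NN(\Sym_n)$. If $c$ is linear, its inverse is $x_{p_c}$.
\end{proposition}

\begin{proof}
Here the path $(z_t)$ does not depend on $I$. Steps $2k-1$ and $2k$ are value $k$ and position $k$, in this order if $k$ is upper and in the other order if $k$ is lower. By \eqref{eq:pairs}, the Dyck path of $\Psi_c(w)$ is found by declaring the earlier step of each pair of $w$ to be up.

Let $x\in\NC(\Sym_n,c)$. If $k$ is neither the minimum nor the maximum of its block, then $x^{-1}(k)<k<x(k)$ for upper $k$, and $x(k)<k<x^{-1}(k)$ for lower $k$. So, writing $\mathsf U$ for up and $\mathsf D$ for down, steps $2k-1$ and $2k$ read
\begin{itemize}
\item $\UD$ if $k$ is a singleton;
\item $\UU$ if $k$ is the minimum of a larger block;
\item $\DD$ if $k$ is the maximum of a larger block; and
\item $\DU$ otherwise.
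\end{itemize}
We call this the \defn{type} of $k$. The types determine $x$, as was shown in \cite{GW}. To see it, sweep a vertical line from left to right. The blocks meeting the line are ordered from top to bottom. An upper point of type $\UU$ starts a new top block, and one of type $\DU$ or $\DD$ must belong to the current top block. Lower points act in the same way at the bottom. So $\Psi_c$ is injective on $\NC(\Sym_n,c)$, and it is bijective by counting.

Let $c=s_1\cdots s_{n-1}$, so that all points are upper. Each block meeting the line has one waiting value, its minimum, and one waiting position, its latest point. Those of the top block are the newest. Every down step is therefore paired with the newest available partner, and $x=x_{p_c}(\Psi_c(x))$. For $c=s_{n-1}\cdots s_1$, the same argument applies to the bottom block, with positions and values exchanged.
\end{proof}

With Proposition~\ref{prop:fibers}, this proves Theorem~\ref{thm:main}(1) in type $A$.

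\begin{example}
For $c=s_2s_1s_3$, the fiber over $\Phi^+$ is $[3412,4321]$, and its noncrossing element is $3412$. The other thirteen noncrossing partitions are the tops of their fibers. Replacing $(1,3)(2,4)$ by $(1,4)(2,3)$ thus turns $\NC(\Sym_4,c)$, which is not a lattice, into a copy of $\NN(\Sym_4)$.
\end{example}

\subsection{Types $B_n$ and $C_n$}\label{sec:coxB}
The group $W$ of type $B_n$ or $C_n$ is the subgroup of $\Sym_{2n}$ fixed by $\iota:w\mapsto w_\circ ww_\circ$, and its Bruhat order is induced from $\Sym_{2n}$ \cite[Section 8.1]{BB}. A standard Coxeter element $c$ of $W$ is also one of $\Sym_{2n}$, and $\NC(W,c)=\NC(\Sym_{2n},c)\cap W$ \cite{Rei,BW}. In both types, $\NN(W)$ is isomorphic to the poset of ideals in $\NN(\Sym_{2n})$ that are invariant under the flip $[a,b]\mapsto[2n-b,2n-a]$.

Since $\iota(c)=c$, a point $1<k<2n$ is upper if and only if $2n+1-k$ is lower. Hence $\pi(2n-b,2n-a)=(2n,2n)-\pi(a,b)$ for every root $[a,b]$. We also have
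\[r_{\iota(w)}(P,Q)=r_w(2n-P,2n-Q)+P+Q-2n.\]
Together these show that $\Psi_c(\iota(w))$ is the flip of $\Psi_c(w)$. So $\Psi_c$ maps $W$ to the invariant ideals. The fiber over an invariant ideal is stable under $\iota$, which must fix its top, its bottom and its unique noncrossing partition. Theorem~\ref{thm:main}(1) follows by restricting $\Psi_c$ to $W$.

\subsection{Type $G_2$}
Let $c=st$. The ideals of size at least $2$ form a chain of five elements. Define $\Psi_c$ by taking $\{e\},\{s\},\{t\}$ as the fibers over the three smaller ideals, and
\[\{st\},\quad\{ts,sts\},\quad\{tst,stst\},\quad\{tsts,ststs\},\quad\{tstst,w_\circ\}\]
as the fibers over this chain. Since $\NC(W,c)$ consists of $e$, $c$ and the elements of odd length, this map has the required properties.

\section{Other Types}\label{sec:other}

In this section, we prove Theorem~\ref{thm:lattice} and the rest of Theorem~\ref{thm:main}. Until Section~\ref{sec:D5} we abbreviate $s_i$ to $i$ in words, so that $010$ means $s_0s_1s_0$. We write $m_{ij}$ for the order of $s_is_j$.

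\subsection{The Lattice Property}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
Suppose that $\NC(W,c)$ is a lattice. Each $\NC(W_J,c_J)$ is a lower set in it, and so has meets.

If $c$ is not linear, then some generator $0$ has two neighbors $1,2$ on the same side of it in $c$. Up to inversion, $c_J=012$ for $J=\{0,1,2\}$. The element $0120=c_J\cdot0$ is noncrossing. So is $0102$, being a subword of $c_J=(010)(0)(2)$. These two elements of length $4$ both lie above the noncrossing partitions $010$ and $012$ of length $3$, so they have no meet. Thus $c$ is linear.

If $W$ has rank at least $3$ and is not of type $A$, then up to inversion $c_J=012$ for some $J$ with $m_{01}\in\{4,5\}$ and $m_{12}=3$. Consider the noncrossing partitions $c_J\cdot101$ and $c_J\cdot010$. The classes of these words under braid moves are
\[\{012101,\ 021201,\ 021021,\ 201201,\ 201021\}\quad\text{and}\quad\{012010,\ 010210\}.\]
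By the word property \cite[Theorem 3.3.1]{BB}, they are distinct elements of length $6$. Both lie above the reflections $101$ and $01210$, the latter of length $5$. Their meet would have to be $01210$, but $101\not\le01210$.

This leaves linear type $A$, where we have a lattice by Proposition~\ref{prop:coxA}, and the groups $I_2(m)$ with $m\ge4$. In $I_2(m)$, the noncrossing partitions are $e$, $c$ and the elements of odd length. For $m=4$, the elements $010$ and $101$ have no upper bound. For $m\ge6$, the elements $01010$ and $10101$ have no meet. For $m=5$, the poset is
\[e<\{0,1\}<c<\{010,101\}<w_\circ,\]
which is a distributive lattice.
\end{proof}

\subsection{Type $F_4$}
The obstruction in type $F_4$ is that its two parabolic subgroups of types $B_3$ and $C_3$ make opposite demands on their intersection.

\begin{lemma}\label{lem:B3}
Let $W$ have type $B_3$ or $C_3$, with $m_{01}=4$ and $m_{12}=3$, and let $J=\{0,1\}$.
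\begin{enumerate}
\item Every normalized embedding $f$ sends $\Phi_J^+\setminus\{\theta_J\}$ to $101$.
\item Exactly six ideals contain $\theta_J$, while for every $c$ at least seven elements of $\NC(W,c)$ lie above $101$.
\end{enumerate}
\end{lemma}

\begin{proof}
The five roots outside $\Phi_J^+$ form a chain, and exactly two of them lie above $\theta_J$. So six ideals contain $\theta_J$, and $M:=M_{\theta_J}$ has six roots.

Since $f(M)\not\ge w_J$, the element $w_\circ f(M)$ has length $3$ and is not below $w_\circ w_J=21012$. The elements of length $3$ are $010$, $101$, $212$, $012$, $210$, $102$ and $201$, so $f(M)=w_\circ\cdot010$. The number of letters $0$ in a reduced word is the number of negative entries of the signed permutation. It is $2$ for $010$ and $1$ for $w_\circ\cdot010$, so $010\not\le f(M)$. But $f(\Phi_J^+\setminus\{\theta_J\})$ is an element of $W_J$ of length $3$ below $f(M)$, which proves (1).

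For (2), we may take $c=012$ by Remark~\ref{rem:moves}. The reflections $101$, $21012$ and $1021021$ are noncrossing, as are
\[1\cdot c=1012,\quad 121\cdot c=121012,\quad c\cdot101=012101,\quad c\cdot010=012010.\]
These seven words are reduced and have $101$ as a subword. Any two differ in length or in the number of letters $0$.
\end{proof}

\begin{proposition}\label{prop:F4}
In type $F_4$ there is no copy of $\NN(W)$, and for no $c$ is there an order-preserving bijection $\NC(W,c)\to\NN(W)$.
\end{proposition}

\begin{proof}
Let $J=\{s,t\}$ consist of the two middle generators. It lies in two parabolic subgroups of rank $3$. The role of $1$ in Lemma~\ref{lem:B3} is played by $s$ in one of them and by $t$ in the other. A normalized embedding restricts to both, so it would send $\Phi_J^+\setminus\{\theta_J\}$ to both $sts$ and $tst$. For a bijection, the element $u_J$ of Lemma~\ref{lem:bij} is $sts$ or $tst$. By Lemma~\ref{lem:B3}(2), either choice violates Lemma~\ref{lem:bij}(2) in one of the two subgroups.
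\end{proof}

\subsection{Type $D_4$}\label{sec:D4}
Let $0$ be the central generator, and let $\{i,j,k\}=\{1,2,3\}$ throughout. The ten roots without full support are the simple roots, the roots $\gamma_i:=\alpha_0+\alpha_i$, and the roots $\delta_i:=\alpha_0+\alpha_j+\alpha_k$. The other two roots form a chain above all ten. The longest element of $\langle0,j,k\rangle$ is
\[v_i:=0jk0jk=jk0jk0=j0jk0j.\]

\begin{proposition}\label{prop:D4no}
In type $D_4$ there is no copy of $\NN(W)$.
\end{proposition}

\begin{proof}
Let $f$ be a normalized embedding. The ideal $M_{\delta_i}$ has nine roots, and $f(M_{\delta_i})\not\ge v_i$. So $w_\circ f(M_{\delta_i})$ has length $3$ and is not below $w_\circ v_i=i0jk0i$. The only such elements are $j0k$ and $k0j$, and neither uses the letter $i$.

Let $I$ be the ideal of ten roots. It contains each $M_{\delta_i}$, so $w_\circ f(I)\le w_\circ f(M_{\delta_i})$ for $i=1,2,3$. Thus $w_\circ f(I)$ uses only the letter $0$, although it has length $2$.
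\end{proof}

For later use, the fourteen noncrossing partitions for the nonlinear Coxeter element $0jk$ of type $A_3$ are
\begin{equation}\label{eq:A3}
e,\ 0,\ j,\ k,\ jk,\ 0j,\ 0k,\ 0j0,\ 0k0,\ 0jk,\ j0jk,\ k0jk,\ 0jk0,\ jk0jk.
\end{equation}
The last two are involutions, and they are the maximal elements.

\begin{proposition}\label{prop:D4yes}
In type $D_4$, for every $c$ there is an order-preserving bijection $\NC(W,c)\to\NN(W)$.
\end{proposition}

\begin{proof}
Up to inversion and diagram automorphisms, $c=0123$ or $c=3012$. We attach an element $u(\beta)$ to each of the ten roots without full support. A simple root gets its reflection, and $u(\gamma_i):=0i0$. Let $u(\delta_i):=v_i$ if $c_{\{0,j,k\}}$ is linear, and $u(\delta_i):=jk0jk=j0k0j$ otherwise. Since $u$ is order-preserving,
\[\psi(x):=\{\beta:u(\beta)\le x\}\]
is an order-preserving map from $\NC(W,c)$ to the $48$ ideals of these ten roots.

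We claim that $\psi$ is onto and that the largest of these ideals has at least three preimages. As $\Cat(W)=50$, it then has exactly three, and all other fibers are single elements. Sending the three, in order of length, to the three largest ideals of $\Phi^+$ gives the desired bijection.

First let $J=\{0,j,k\}$. Then $\psi$ maps $\NC(W_J,c_J)$ onto $\NN(W_J)$. This follows from Proposition~\ref{prop:coxA} and Lemma~\ref{lem:embed} if $c_J$ is linear, and from \eqref{eq:A3} otherwise. If $c=c_J\cdot i$ and $x\in\NC(W_J,c_J)$, then $x\cdot i$ is noncrossing and $\psi(x\cdot i)=\psi(x)\cup\{\alpha_i\}$; the case $c=i\cdot c_J$ is symmetric. So every ideal that omits some $\gamma_i$ is attained.

An ideal containing all the $\gamma_i$ is determined by which $\delta_i$ it contains. Table~\ref{tab:D4} gives preimages for these ideals, where $g:=123$.

\begin{table}[htbp]
\[\begin{array}{c|c|c}
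\{i:\delta_i\in\psi(x)\}& x\text{ for }c=0123& x\text{ for }c=3012\\ \hline
\emptyset&0g0&301203\\
\{1\}&01\cdot v_1&v_1\cdot10\\
\{2\}&02\cdot v_2&v_2\cdot20\\
\{3\}&03\cdot v_3&g0g\\
\{2,3\}&102301&2\cdot v_2\cdot2\\
\{1,3\}&201302&1\cdot v_1\cdot1\\
\{1,2\}&301203&30g03\\
\{1,2,3\}&g0g,\ \ 0g0g0,\ \ g0g0g&0g0g,\ \ 0g0g0,\ \ 120g012
\end{array}\]
\caption{Noncrossing partitions of type $D_4$ above $010$, $020$ and $030$.}
\label{tab:D4}
\end{table}

The entries for $c=0123$ are noncrossing, because $g0g$ and $0g0g0$ are reflections and
\[0g0=c\cdot0,\quad g0g0g=g0g\cdot c,\quad 0i\cdot v_i=c\cdot(0jk0)^{-1},\quad i0jk0i=c^{-1}\cdot jk\cdot c.\]
Conjugation by $3$ takes $0123$ to $3012$. Apart from the two reflections, the entries of the last column are, in order, the conjugates by $3$ of
\[0120,\quad 02\cdot v_2,\quad 01\cdot v_1,\quad 201302,\quad 102301,\quad 0g0,\quad 03\cdot v_3,\quad g0g0g.\]
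All words in the table are reduced, and $\psi$ is read off from the subword property. Whenever $\delta_i$ is not listed, one of $j0k$, $k0j$ and $0jk0$ is below $u(\delta_i)$ but not below $x$.
\end{proof}

\subsection{Type $D_5$}\label{sec:D5}
We now add a generator $s_4$ adjacent to $s_3$, and realize $W$ as the group of even signed permutations of $\pm1,\ldots,\pm5$. Listing one transposition from each symmetric pair,
\[s_1=(1,2),\quad s_2=(1,-2),\quad s_0=(2,3),\quad s_3=(3,4),\quad s_4=(4,5).\]
Fix $J=\{s_1,s_0,s_3\}$, so that $W_J=\Sym_4$. In one-line notation, $w_J=4321$, and we put
\[T:=s_1s_3s_0s_1s_3=4231,\qquad C:=s_0s_1s_3s_0=3412.\]

\begin{lemma}\label{lem:52}
Exactly $52$ ideals of type $D_5$ contain $\theta_J$.
\end{lemma}

\begin{proof}
An ideal avoiding $\theta_J$ consists of an ideal $I'$ of type $A_4$ on $\{s_2,s_0,s_3,s_4\}$ and an initial segment of the chain $\alpha_1<\alpha_1+\alpha_0<\alpha_1+\alpha_0+\alpha_2$. The second root requires $\alpha_0\in I'$, which holds for $42-2\cdot5=32$ ideals $I'$. The third requires $\alpha_0+\alpha_2\in I'$, which holds for $42-2\cdot14=14$ of them. So $42+42+32+14=130$ of the $182$ ideals avoid $\theta_J$.
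\end{proof}

\begin{lemma}\label{lem:tests}
Let $x\in W$.
\begin{enumerate}
\item If neither $x(\{4,5\})$ nor $x^{-1}(\{4,5\})$ is contained in $\{-1,2,3,4,5\}$, then $x\ge T$.
\item Suppose in addition that $A:=x(\{3,4,5\})$ has at most one element in $\{3,4,5\}$, and is not of the form $\{k,-1,2\}$ or $\{k,1,-2\}$ with $k\ge3$. Then $x\ge w_J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply a reduced word for $x$ to the set $\{4,5\}$, one letter at a time. The set can first leave $\{4,5\}$ only by $s_3$, leave $\{3,4,5\}$ only by $s_0$, and leave $\{-1,2,3,4,5\}$ only by $s_1$. So $x\ge s_1s_0s_3=2341$, and the same argument for $x^{-1}$ gives $x\ge4123$. The greatest element of $W_J$ below $x$ is therefore $4231$ or $4321$. This proves (1). Since $C\not\le T$, for (2) it suffices to show that $x\ge C$.

Write $e_{-k}=-e_k$. The weight $\omega=e_3+e_4+e_5$ is dominant, and $x\omega=\sum_{k\in A}e_k$. Multiplying $x$ on the left by the reflection in a positive root $\beta$ lowers $x$ whenever $(x\omega,\beta)<0$. So we can lower $x$ by \emph{raising} an element of $A$ to a larger number whose absolute value is not yet used, or by replacing $\{-1,-2\}$ with $\{1,2\}$.

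These moves lead to $A=\{5,1,2\}$. If $A$ misses $\{3,4,5\}$, raise an element of $\{\pm1,\pm2\}$ into $\{3,4,5\}$, after first creating one if necessary. An element $\le-3$ remains. Now $A$ has exactly one element $k\ge3$. If it has elements $\le-3$, raise them into $\{\pm1,\pm2\}$, choosing the last sign so that $A$ becomes $\{k,1,2\}$ or $\{k,-1,-2\}$. If it has none, it already has this form by hypothesis. At most two more moves give $\{5,1,2\}$. As $C$ is the least element of $W$ taking $\omega$ to $e_1+e_2+e_5$, we conclude that $x\ge C$.
\end{proof}

\begin{lemma}\label{lem:53}
If $c_J$ is not linear, at least $53$ elements of $\NC(W,c)$ lie above $T$. If $c_J$ is linear, at least $53$ lie above $w_J$.
\end{lemma}

\begin{proof}
By Remark~\ref{rem:moves}, we may assume that $s_1$ and $s_2$ both precede $s_0$. Then $c=(1,-1)c'$, where $c'$ is a standard Coxeter element of the group $B_4$ acting on $\pm2,\ldots,\pm5$. Draw these eight points on a circle as in Section~\ref{sec:coxeter}, symmetrically about the center. The point $2$ is upper, and $3$ is upper if and only if $c_J$ is linear.

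We use the description of $\NC(W,c)$ by Athanasiadis and Reiner \cite{AR}, in which $1$ and $-1$ both sit at the center. Its elements are the centrally symmetric noncrossing partitions of the eight points in which either the center is left alone, or $1$ and $-1$ are inserted in two opposite blocks without creating a crossing. Blocks are read as clockwise cycles, and a block equal to its own negative comes with the extra factor $(1,-1)$.

Let $y\in\NC(B_4,c')$. Let $d$, $d_2$ and $d_3$ be the numbers of its blocks that meet the vertical lines through the center, just right of $2$, and just right of $3$. By Section~\ref{sec:coxB}, choosing $y$ amounts to choosing the types of $2,3,4,5$, which form any nonnegative path from height $2d$ to height $0$. The types of $4,5$ can be chosen in three ways if $d_3=1$, and in one way if $d_3=2$. The types of $3,4,5$ can be chosen in five ways if $d_2=2$, and in one way if $d_2=3$.

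The central line is crossed by $2d$ arrows $k\mapsto y(k)$, which we number $1,\ldots,2d$ from the top. Odd arrows point right, even arrows point left, and the negative of arrow $i$ is arrow $2d+1-i$. We call arrows $d$ and $d+1$ the \emph{middle} arrows. When $d\ge1$, the element $y$ has three \emph{lifts} to $\NC(W,c)$.
\begin{itemize}
\item The lift $x^0:=y\cdot(1,-1)^d$ leaves the center alone.
\item For $\varepsilon=\pm1$, the lift $x^\varepsilon$ reroutes the middle arrows through the center, keeping their right endpoints. The one pointing right now starts at $\varepsilon$. The one pointing left now ends at $\varepsilon$ if $d$ is odd, and at $-\varepsilon$ if $d$ is even.
\end{itemize}
For odd $d$, the second construction splits the central block into its positive and negative halves and adds $\varepsilon$ to the positive half. For even $d$, it adds $\pm1$ to the two blocks just above and below the center. All these lifts, over all $y$, are distinct.

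Call one of the $2d$ arrows \emph{long} if its right endpoint is $4$ or $5$. A lift satisfies the hypothesis of Lemma~\ref{lem:tests}(1) if, for each parity, it has a long arrow of that parity whose left endpoint is not $-1$.

\smallskip
\emph{Suppose that $c_J$ is not linear}, so that $3$ is lower. The point $2$ is the right endpoint of the first arrow if it has type $\DU$, of the first two if it has type $\DD$, and of none otherwise. The point $3$ acts in the same way on the last arrows. Table~\ref{tab:D5} counts lifts satisfying Lemma~\ref{lem:tests}(1). Each row also counts the $y$ in which the types of $2$ and $3$ are exchanged; this turns the set of long arrows upside down and does not change the number of suitable lifts. The total is $53$.

\begin{table}[htbp]
\[\begin{array}{c|c|c|c|c|c}
d&\text{types of }2,3&\text{long arrows}&\text{number of }y&\text{lifts per }y&\text{total}\\ \hline
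1&\UD,\UD&1,2&3&2&6\\
1&\UU,\UD&1,2&2&2&4\\
2&\UD,\UD&1,2,3,4&1&3&3\\
2&\DU,\UD&2,3,4&2&2&4\\
2&\DU,\DU&2,3&1&1&1\\
2&\DD,\UD&3,4&6&2&12\\
2&\DD,\UU&3,4&2&2&4\\
3&\DD,\UD&3,4,5,6&2&3&6\\
3&\DD,\DU&3,4,5&2&2&4\\
3&\DD,\DD&3,4&3&2&6\\
4&\DD,\DD&3,4,5,6&1&3&3
\end{array}\]
\caption{Fifty-three noncrossing partitions above $T$.}
\label{tab:D5}
\end{table}

\smallskip
\emph{Suppose that $c_J$ is linear}, so that $3$ is upper. We count lifts satisfying Lemma~\ref{lem:tests}(2). The set $A$ has exactly $d_2$ elements outside $\{3,4,5\}$. If $d_2=3$, the last four arrows are long and all three lifts qualify. The four types of the point $2$ then give $12$ elements.

If $d_2=2$, the last two arrows are long. There are five $y$ for each type of the point $2$, and $x^0$ always qualifies, since then $\pm1\notin A$. This gives $20$ elements. Each of these $y$ has a second lift that qualifies, according to the type of the point $2$.
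\begin{itemize}
\item Type $\UU$, $d=1$. For $x^{+1}$ we have $\{1,2\}\subset A$.
\item Type $\UD$, $d=2$. For $x^{+1}$ we have $\pm2\notin A$.
\item Type $\DU$, $d=2$. For $x^{+1}$, arrows $2$ and $4$ end at $-1$ and $-2$.
\item Type $\DD$, $d=3$. For $x^{-1}$, arrows $4$ and $6$ end at $-1$ and $-2$.
\end{itemize}
In each case, neither of the last two arrows has left endpoint $-1$. This gives $20$ more elements. Finally, there is one $y$ with $d=2$ in which both $2$ and $3$ have type $\UD$. All four of its arrows are long and $\pm2\notin A$, so its third lift qualifies too. The total is $12+20+20+1=53$.
\end{proof}

\begin{proposition}\label{prop:D5}
In type $D_5$, for no $c$ is there an order-preserving bijection $\NC(W,c)\to\NN(W)$.
\end{proposition}

\begin{proof}
Suppose there is one, and let $u_J$ be as in Lemma~\ref{lem:bij}. If $c_J$ is linear, then $u_J=w_J$. Otherwise $u_J$ is $T$ or $C$, by \eqref{eq:A3}. Lemmas~\ref{lem:52} and~\ref{lem:53} rule out $w_J$ and $T$.

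To rule out $C$, take $K=\{s_0,s_1,s_2,s_3\}$ and return to the notation of Section~\ref{sec:D4}. Eight ideals of $\Phi_K^+$ contain $\theta_J=\delta_2$. To count the noncrossing partitions above $C=0130$, we may take $c_K=0123$ by Remark~\ref{rem:moves}. The proof of Proposition~\ref{prop:D4yes} supplies nine of them:
\[0130,\ \ 01302,\ \ 0g0,\ \ 201302,\ \ 01\cdot v_1,\ \ 02\cdot v_2,\ \ 03\cdot v_3,\ \ 0g0g0,\ \ g0g0g.\]
This contradicts Lemma~\ref{lem:bij}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (1) was proved in Section~\ref{sec:coxeter}. The groups $D_n$ with $n\ge4$ and $E_6,E_7,E_8$ have a standard parabolic subgroup of type $D_4$. So (2) follows from Lemma~\ref{lem:embed} and Propositions~\ref{prop:F4} and~\ref{prop:D4no}.

The bijections in (3) are given by (1) and Proposition~\ref{prop:D4yes}. Type $F_4$ is excluded by Proposition~\ref{prop:F4}. The groups $D_n$ with $n\ge5$ and $E_6,E_7,E_8$ have a standard parabolic subgroup of type $D_5$, and are excluded by Lemma~\ref{lem:bij}(1) and Proposition~\ref{prop:D5}.
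\end{proof}

\end{document}
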